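\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Direct products of Hopfian groups with abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is Hopfian if all its surjective endomorphisms are injective. We prove that $A\times\Z$ is Hopfian for every Hopfian group $A$, which settles a problem going back to Hirshon's work of 1969. It follows that the Hopf property is preserved by direct products with finitely generated abelian groups. On the other hand, we construct a countable metabelian Hopfian group $A$ such that $A\times\Q$ is not Hopfian. More precisely, a nonzero subgroup of $\Q$ preserves the Hopf property if and only if it is isomorphic to $\Z[1/m]$ for some $m\ge1$.
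\end{abstract}

\maketitle

\section{Introduction}

One of the first questions about a finiteness condition on groups is whether it is inherited by direct products. For the Hopf property, which requires every surjective endomorphism to be injective, the answer is negative. Corner~\cite{C65} found two torsion-free abelian Hopfian groups with non-Hopfian product, and Tyrer Jones~\cite{J74} gave an example with finitely generated factors. One can still hope for a positive answer when one factor is arbitrary and the other is small. Let us call a group $B$ {\it Hopf-preserving} if $A\times B$ is Hopfian for every Hopfian group~$A$. This paper is concerned with abelian Hopf-preserving groups.

The subject was developed by Hirshon in a series of papers, see \cite{H69,H70,H72,H78} and the survey~\cite{H02}. He proved in~\cite{H69} that finite abelian groups are Hopf-preserving. The next case is the infinite cyclic group. Here, positive results were obtained under additional assumptions on the Hopfian group~$A$: for example, when $A$ is abelian~\cite{H69,H70}, or when $A/Z(A)$ is also Hopfian (see~\cite{WZZ} for a recent use of this criterion). To the best of our knowledge, the problem has remained open for arbitrary~$A$. Its solution is the case $m=1$ of our first result.

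\begin{theorem}\label{main}
Let $A$ be a Hopfian group. Then $A\times\Z[1/m]$ is Hopfian for every integer $m\ge1$. In particular, $A\times\Z$ is Hopfian.
\end{theorem}

A product of two Hopf-preserving groups is again Hopf-preserving. Hence Hirshon's theorem on finite abelian groups extends as follows.

\begin{corollary}\label{fg}
The direct product of a Hopfian group and a finitely generated abelian group is Hopfian.
\end{corollary}

One difficulty with $\Z$ is that, unlike a finite group, it cannot always be cancelled from a direct product~\cite{H69c,H75}. Our proof has two steps. First we show that the kernel of a surjective endomorphism $\varphi$ of $A\times\Z$ lies in~$A$, so that
$$
(A/\ker\varphi^n)\times\Z\cong A\times\Z\quad\text{for all }n\ge1.
$$
Then we show that the obstruction to cancelling $\Z$ here is controlled by a residue class which depends multiplicatively on~$n$, and which disappears for a suitable~$n$. The arithmetic used in both steps is of the stable range type, familiar from the work on cancellation by Goodearl~\cite{G76} and Warfield~\cite{W80}.

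The group $\Q$ can be cancelled from direct products, so one might expect it to be an easier case. In fact, it is not Hopf-preserving. Recall that a torsion-free abelian group $B$ of finite rank is {\it minimax} if, for a free subgroup $F$ of the same rank, the torsion group $B/F$ has only finitely many nonzero primary components. This does not depend on the choice of~$F$.

\begin{theorem}\label{neg}
Let $B$ be a torsion-free abelian group of finite rank which is not minimax, for example, $B=\Q$. Then there is a countable torsion-free metabelian Hopfian group $A$ such that $A\times B$ is not Hopfian.
\end{theorem}

We do not know whether all torsion-free abelian minimax groups of rank at least~$2$ are Hopf-preserving. In rank one, however, Theorems~\ref{main} and~\ref{neg} are complementary, and they lead to the following classification.

\begin{theorem}\label{class}
Let $B$ be a direct product of finitely many locally cyclic groups. Then $B$ is Hopf-preserving if and only if each of these groups either is a torsion group with finite primary components, or is isomorphic to $\Z[1/m]$ for some $m\ge1$.
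\end{theorem}

Section~\ref{prelim} contains notation and an injectivity criterion for endomorphisms of direct products. A cancellation theorem for $\Z[1/m]$ is established in Section~\ref{cancel} and is used in Section~\ref{positive} to prove Theorem~\ref{main} and Corollary~\ref{fg}. Theorems~\ref{neg} and~\ref{class} are proved in Section~\ref{negative}. The proofs use only textbook facts on groups and principal ideal domains.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Maps are written on the left, and $Z(G)$ denotes the center of a group~$G$. Throughout, $B$ is an abelian group written additively, so that $\Hom(G,B)$ is an abelian group under pointwise addition. If $s\in\Hom(B,Z(G))$ and $\rho\in\Hom(G,B)$ satisfy $\rho s=\id_B$, then
\begin{equation}\label{split}
G=\ker\rho\times s(B)\quad\text{and}\quad \ker\rho\cong G/s(B).
\end{equation}

Let $G=A\times B$. We identify $A$ and $B$ with subgroups of $G$ and denote by $\chi:G\to B$ the projection. A {\it retraction} is a homomorphism $G\to B$ which is the identity on~$B$. Given an endomorphism $\varphi$ of $G$, let $\delta\in\End(B)$ be the restriction of $\chi\varphi$ to~$B$. Then
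\begin{equation}\label{gamma}
\chi\varphi=\gamma+\delta\chi,\quad\text{where }\gamma\in\Hom(G,B)\text{ and }\gamma(B)=0.
\end{equation}

A direct factor of a Hopfian group is Hopfian. Therefore, a finite direct product is Hopf-preserving if and only if all its factors are.

\subsection{Retractions}
The following criterion turns the injectivity of an endomorphism into a question about homomorphisms to~$B$.

\begin{lemma}\label{crit}
Let $G=A\times B$, where $A$ and $B$ are Hopfian. Let $\varphi$ be a surjective endomorphism of $G$, and put $N=\varphi^{-1}(B)$. If $\xi(N)=B$ for some retraction~$\xi$, then $\varphi$ is injective.
\end{lemma}
\begin{proof}
Put $L=\ker\xi$. Then $L\cong A$ by~\eqref{split}, and $G=LN$ by the assumption. Thus the natural map $L\to G/N\cong G/B\cong A$ is surjective. Since $A$ is Hopfian, its kernel $L\cap N$ is trivial. Hence $\xi$ maps $N$ isomorphically onto~$B$. Since $B$ is Hopfian, the surjection $\varphi:N\to B$ is injective. It remains to observe that $\ker\varphi\le N$.
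\end{proof}

For finite $B$, the next statement is due to Hirshon~\cite{H69}.

\begin{corollary}\label{torsion}
A torsion abelian group whose primary components are all finite cyclic is Hopf-preserving.
\end{corollary}
\begin{proof}
Let $B$ be such a group. It is Hopfian, and each subgroup $S\le B$ is invariant under $\End(B)$ and is the sum of its projections $S_p$ to the primary components~$B_p$. Let $A$, $\varphi$, $N$ be as in Lemma~\ref{crit}. By~\eqref{gamma},
$$
B=\chi\varphi(N)=\gamma(N)+\chi(N).
$$
Let $P$ be the set of primes $p$ with $\chi(N)_p\ne B_p$. For $p\in P$ we have $\chi(N)_p\le pB_p$, and hence $\gamma(N)_p=B_p$. Denote by $\varepsilon$ the projection of $B$ onto $\bigoplus_{p\in P}B_p$. Then the retraction $\xi=\chi+\varepsilon\gamma$ satisfies $\xi(N)_p=B_p$ for all~$p$, and Lemma~\ref{crit} applies.
\end{proof}

\subsection{Central automorphisms}
We need a group version of the familiar fact that $1+ab$ is invertible whenever $1+ba$ is.

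\begin{lemma}\label{aut}
Let $C$ be an abelian group, $\iota\in\Hom(C,Z(G))$, and $\mu\in\Hom(G,C)$. If $\id_C+\mu\iota$ is an automorphism of $C$, then $g\mapsto g\cdot\iota(\mu(g))$ is an automorphism of~$G$.
\end{lemma}
\begin{proof}
The map is a homomorphism because $\iota(C)$ is central. The homomorphism $\nu=-(\id_C+\mu\iota)^{-1}\mu$ satisfies
$$
\mu+\nu+\mu\iota\nu=0=\mu+\nu+\nu\iota\mu.
$$
Hence $g\mapsto g\cdot\iota(\nu(g))$ is a two-sided inverse.
\end{proof}

\section{Cancellation of $\Z[1/m]$}\label{cancel}

In this section and the next, $R=\Z[1/m]$ and $G=A\times R$. The ring $R$ is a principal ideal domain whose proper quotients are finite. Every endomorphism of its additive group is multiplication by an element of~$R$. Two elements of $R$ are called {\it coprime} if they generate the unit ideal. For now, the group $A$ is arbitrary.

\subsection{The ideal $I(A)$}
The groups
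$$
U=\Hom(R,Z(A))\quad\text{and}\quad V=\Hom(A,R),
$$
written additively, are $R$-modules with $(ru)(x)=u(rx)$ and $(r\eta)(g)=r\eta(g)$. For $\eta\in V$ and $u\in U$, the composition $\eta u$ is multiplication by
$$
\pair{\eta}{u}:=\eta(u(1)).
$$
This pairing is $R$-bilinear. Denote by $I=I(A)$ the ideal of $R$ generated by its values. We extend each $\eta\in V$ to $G$ by letting it vanish on the factor~$R$.

\begin{lemma}\label{smith}
Let $\eta\in V$, $a\in U$, and $d\in R$. If $\pair{\eta}{a}$ and $d$ are coprime, then there are $\zeta\in V$ and $u\in U$ such that $\pair{\zeta}{u}$ generates $I$, and $\pair{\eta}{u}$ and $d$ are coprime.
\end{lemma}
\begin{proof}
If $d=0$, then $\pair{\eta}{a}$ is a unit, and we take $\zeta=\eta$, $u=a$. Let $d\ne0$. The ideal $I$ is generated by the entries of a finite matrix $(\pair{\eta_i}{u_j})$. Reducing this matrix to Smith normal form, we obtain $\zeta\in V$ and $u_0\in U$ such that $e=\pair{\zeta}{u_0}$ generates~$I$. Write $\pair{\zeta}{a}=re$ and put $a'=a-ru_0$. Then $\pair{\zeta}{a'}=0$, and no prime of $R$ divides all three elements $\pair{\eta}{u_0}$, $\pair{\eta}{a'}$,~$d$.

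Let $x$ be the product of those primes of $R$, taken up to associates, which divide $d$ but not $\pair{\eta}{u_0}$. Put $u=u_0+xa'$. Then $\pair{\zeta}{u}=e$. Every prime divisor of $d$ divides exactly one of the two summands in
$$
\pair{\eta}{u}=\pair{\eta}{u_0}+x\pair{\eta}{a'},
$$
and so does not divide the sum.
\end{proof}

\subsection{A sufficient condition for cancellation}

\begin{theorem}\label{canc}
Let $G=A\times R=A_1\times B_1$, let $s:R\to B_1$ be an isomorphism, and put $c=\chi(s(1))$. Then
\begin{enumerate}
\item[\rm(1)] $c$ is invertible modulo $I$,
\item[\rm(2)] if $c$ is congruent modulo $I$ to a unit of $R$, then $A_1\cong A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $B_1$ is central, $s(r)=(a(r),cr)$ for some $a\in U$. Let $\rho:G\to R$ be the homomorphism with $\ker\rho=A_1$ and $\rho s=\id_R$. Write $\rho=\eta+d\chi$, where $\eta\in V$ and $d\in R$. Then
\begin{equation}\label{unim}
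\pair{\eta}{a}+dc=1,
\end{equation}
which proves (1).

To prove (2), compose $s$ with multiplication by a unit of $R$ so that $c\equiv1\pmod I$. Then $d\equiv1\pmod I$ by~\eqref{unim}. Take $\zeta$ and $u$ from Lemma~\ref{smith}, put $e=\pair{\zeta}{u}$, and choose $y,w\in R$ with
\begin{equation}\label{yw}
y\pair{\eta}{u}+wd=1.
\end{equation}
This equality shows that $y$ and $w$ are coprime and that $1-w\in I=eR$. Hence there are $x,z\in R$ such that $e(xw-yz)=1-w$.

Define $\iota:R^2\to Z(G)$ and $\mu:G\to R^2$ by
$$
\iota(r_1,r_2)=(u(r_1),r_2),\qquad \mu=\bigl(x\zeta+y\chi,\ z\zeta+(w-1)\chi\bigr).
$$
The endomorphism $\id+\mu\iota$ of $R^2$ has the matrix
$$
\begin{pmatrix}1+ex&y\\ ez&w\end{pmatrix},
$$
whose determinant is $w+e(xw-yz)=1$. By Lemma~\ref{aut}, the map $\alpha:g\mapsto g\cdot\iota(\mu(g))$ is an automorphism of~$G$. It takes an element $r$ of the factor $R$ to $(u(yr),wr)$. By~\eqref{yw}, we have $\rho(\alpha(r))=r$. Now~\eqref{split} gives
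$$
A_1=\ker\rho\cong G/\alpha(R)\cong G/R\cong A,
$$
which completes the proof.
\end{proof}

\section{The Hopf property of $A\times\Z[1/m]$}\label{positive}

\subsection{Homomorphisms onto $R$}
Let $N$ be any group. For a prime number $p$, define $D_p$ to be the set of all $\xi\in\Hom(N,R)$ such that
\begin{itemize}
\item $\xi(N)\subseteq pR$, if $p\nmid m$,
\item the $p$-adic valuation is bounded below on $\xi(N)$, if $p\mid m$.
\end{itemize}
In both cases, $D_p$ is an $R$-submodule of $\Hom(N,R)$.

\begin{lemma}\label{local}
A homomorphism $\xi:N\to R$ is surjective if and only if it belongs to no~$D_p$.
\end{lemma}
\begin{proof}
The necessity is obvious. Suppose that $\xi$ belongs to no $D_p$, and put $S=\xi(N)$. Let $p\mid m$ and $0\ne s\in S$. Choose $s'\in S$ whose $p$-adic valuation is less than that of~$s$. The subgroup generated by $s$ and $s'$ is cyclic, and $s$ is a multiple of its generator by an integer divisible by~$p$. Thus $S=pS$ for all $p\mid m$, so $S$ is an ideal of~$R$. It lies in none of the maximal ideals $pR$, $p\nmid m$, and hence $S=R$.
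\end{proof}

\begin{lemma}\label{two}
Let $\xi,\zeta\in\Hom(N,R)$ be linearly independent as functions $N\to\Q$. If no $D_p$ contains both of them, then $\xi+x\zeta$ is surjective for some $x\in\Z$.
\end{lemma}
\begin{proof}
Put $X_p=\{x\in\Z:\ \xi+x\zeta\in D_p\}$. If $X_p$ is not empty, then $\zeta\notin D_p$ by the assumption. On the other hand, $(x-x')\zeta\in D_p$ for all $x,x'\in X_p$. It follows that $|X_p|\le1$ if $p\mid m$, and that $X_p$ lies in one residue class modulo $p$ if $p\nmid m$.

By linear independence, there are $g,h\in N$ such that
$$
\Delta=\xi(g)\zeta(h)-\xi(h)\zeta(g)\ne0.
$$
The value of $\Delta$ does not change when $\xi$ is replaced by $\xi+x\zeta$. So if $p\nmid m$ and $X_p\ne\varnothing$, then $\Delta\in pR$. Thus only finitely many sets $X_p$ are nonempty. By the Chinese remainder theorem, infinitely many integers lie outside all $X_p$ with $p\nmid m$. Hence some integer lies outside all $X_p$, and Lemma~\ref{local} applies.
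\end{proof}

\subsection{Kernels of surjective endomorphisms}

\begin{theorem}\label{kernel}
Let $A$ be Hopfian, and let $\varphi$ be a surjective endomorphism of $G=A\times R$. Then $\ker\varphi\le A$.
\end{theorem}
\begin{proof}
Suppose that $\chi$ does not vanish on $\ker\varphi$. Put $N=\varphi^{-1}(R)$, and consider the restrictions of $\chi$ and $\chi\varphi$ to~$N$. The second one is surjective and vanishes on the subgroup $\ker\varphi$ of~$N$. Hence these restrictions are linearly independent.

By~\eqref{gamma}, we have $\chi\varphi=\gamma+c\chi$, where $c\in R$ and $\gamma$ vanishes on the factor~$R$. So the restrictions of $\chi$ and $\gamma$ to $N$ are linearly independent as well. No $D_p$ contains both of them, since it does not contain the restriction of~$\chi\varphi$. By Lemma~\ref{two}, some retraction $\chi+x\gamma$ maps $N$ onto~$R$. As $R$ is Hopfian, Lemma~\ref{crit} shows that $\ker\varphi$ is trivial, contrary to our supposition.
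\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{fg}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi$ be a surjective endomorphism of $G=A\times R$, and let $n\ge1$. Theorem~\ref{kernel} applied to $\varphi^n$ gives $\ker\varphi^n\le A$. Thus $\varphi^n$ induces an isomorphism from $(A/\ker\varphi^n)\times R$ onto~$G$. In other words,
\begin{equation}\label{decomp}
G=\varphi^n(A)\times\varphi^n(R),
\end{equation}
and the restriction $s_n:R\to\varphi^n(R)$ of $\varphi^n$ is an isomorphism.

Write $s_n(r)=(a_n(r),c_nr)$, where $a_n\in U$ and $c_n\in R$. Let $\gamma\in V$ be the restriction of $\chi\varphi$ to~$A$, so that $\chi\varphi=\gamma+c_1\chi$. Then
$$
c_{n+1}=\chi\varphi(s_n(1))=\pair{\gamma}{a_n}+c_1c_n.
$$
Consequently, $c_n\equiv c_1^n\pmod I$ for all~$n$.

By Theorem~\ref{canc}(1), the element $c_1$ is invertible modulo~$I$. If $I=0$, then it is a unit of~$R$. If $I\ne0$, then $R/I$ is finite, and $c_1^n\equiv1\pmod I$ for some $n\ge1$. In either case, there is $n\ge1$ such that $c_n$ is congruent modulo $I$ to a unit of~$R$. For this $n$, Theorem~\ref{canc}(2) applied to~\eqref{decomp} yields $\varphi^n(A)\cong A$. Since $A$ is Hopfian, $\varphi^n$ is injective on~$A$. But $\ker\varphi^n\le A$, so $\varphi^n$ is injective, and so is~$\varphi$.
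\end{proof}

\begin{proof}[Proof of Corollary~\ref{fg}]
Every cyclic group is Hopf-preserving by Theorem~\ref{main} and Corollary~\ref{torsion}. Hence so is every finite direct product of cyclic groups.
\end{proof}

\section{Non-Hopfian products}\label{negative}

Until Subsection~\ref{final}, $B$ is a torsion-free abelian group of finite rank $r$ which is not minimax. Fix a free subgroup $F\le B$ of rank~$r$, and put $T=B/F$. Denote by $\pi:B\to T$ the natural map, and by $\pi_p$ its composition with the projection onto the primary component~$T_p$. By assumption, $T_p\ne0$ for infinitely many primes~$p$.

\subsection{A sequence of homomorphisms}
The next lemma excludes countably many maps by spending one prime on each. This is a common device in constructions of torsion-free abelian groups.

\begin{lemma}\label{diag}
There are $a_1,a_2,\ldots\in\Hom(B,T)$ such that, for every $n\ge1$ and every $f=(f_1,\ldots,f_n)\in\End(B^n)$, the homomorphism $\Lambda_f:B^n\to T^n$ with coordinates
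$$
\Lambda_f(b)_l=\sum_{j=1}^{l}a_j(b_{l+1-j})+\pi(f_l(b)),\qquad l=1,\ldots,n,
$$
is not surjective.
\end{lemma}
\begin{proof}
There are countably many pairs $(n,f)$, because $\End(B^n)$ embeds in the ring of rational matrices of size~$nr$. For each pair, the image of $f(F^n)$ in $T^n$ is finitely generated and hence finite. We can therefore assign to these pairs pairwise distinct primes $p=p(n,f)$ such that
$$
T_p\ne0\quad\text{and}\quad \pi_p(f_l(F^n))=0,\quad l=1,\ldots,n.
$$
For $p=p(n,f)$ and $1\le l\le n$, define $a_{l,p}:B\to T_p$ by
$$
a_{l,p}(b)=-\pi_p(f_l(b,0,\ldots,0)),
$$
and put $a_{l,p}=0$ for all other pairs $(l,p)$. Each $a_{l,p}$ vanishes on $F$, so $a_{l,p}(b)=0$ unless $p$ divides the order of~$\pi(b)$. Thus $a_l=\sum_pa_{l,p}$ is a well-defined homomorphism $B\to T$.

Let $p=p(n,f)$. By construction, the composition of $\Lambda_f$ with the projection $T^n\to T_p^n$ vanishes on $F^n$ and on all elements $(b,0,\ldots,0)$. So if $\Lambda_f$ is surjective, then $T_p^n$ is a quotient of $T^{n-1}$, and hence of~$T_p^{n-1}$.

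Since $T$ embeds in $(\Q/\Z)^r$, the group $\{t\in T:\ pt=0\}$ has a finite order $p^d$, and $d\ge1$. Every finite subgroup of the torsion group $T_p^{n-1}$ is generated by $d(n-1)$ elements, and the same is then true in each of its quotients. However, $T_p^n$ contains an elementary abelian subgroup of order $p^{dn}$, a contradiction.
\end{proof}

\subsection{The group $A$}
Fix the homomorphisms $a_j$ from Lemma~\ref{diag}. Let $H$ be the set of all quadruples $w=(u,v,y,k)$, where
$$
u\in\bigoplus_{i\in\Z}B,\qquad v\in\bigoplus_{i\le0}B,\qquad y\in\bigoplus_{i\in\Z}F,\qquad k\in\Z,
$$
which satisfy the conditions
\begin{equation}\label{cong}
\pi(u_i)=\pi(v_i)+\sum_{j\ge1}a_j(v_{i-j})\quad\text{for all }i\le0.
\end{equation}
We also regard $u_i$, $v_i$, $y_i$, and $k$ as functions on~$H$. The multiplication
$$
(u,v,y,k)(u',v',y',k')=(u+u'+ky',\ v+v',\ y+y',\ k+k')
$$
makes $H$ a countable torsion-free nilpotent group of class~$2$. Since $\pi$ is surjective, every triple $(v,y,k)$ comes from an element of~$H$. The kernel $C$ of the homomorphism $w\mapsto(v,y,k)$ is central in~$H$. Note that~\eqref{cong} imposes no condition on the $u_i$ with $i>0$.

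Identify $b\in B$ with the central element of $H$ for which $u_0=v_0=b$ and all other coordinates are zero. By~\eqref{split},
$$
H=W\times B,\quad\text{where }W=\ker v_0.
$$

Let $\Gamma$ be the multiplicative group of all positive real numbers $x$ such that $x^d\in\Q$ for some integer $d\ge1$. It is a $\Q$-vector space with the primes as a basis. Choose embeddings
$$
\kappa:B\times F\to\Gamma\quad\text{and}\quad \kappa':F\times F\times\Z\to\Gamma
$$
whose images intersect trivially. Let $\Theta$ consist of the following two families of homomorphisms $H\to\Gamma$:
$$
\theta_i=\kappa(v_i,y_i)\quad(i<0),\qquad \theta'_i=\kappa'(y_i,y_{i-1},k)\quad(i\in\Z).
$$
They are trivial on $B$ and on $C$, and their restrictions to $W$ are nontrivial and pairwise distinct.

For $\theta\in\Theta$, let $K_\theta$ be the $\Q$-subalgebra of $\mathbb R$ generated by $\theta(H)=\theta(W)$. It consists of algebraic numbers, and so is a countable field. The group $H$ acts on
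$$
M=\bigoplus_{\theta\in\Theta}K_\theta
$$
by the rule $(wz)_\theta=\theta(w)z_\theta$. We define
$$
A=M\rtimes W.
$$
This group is countable and torsion-free. It is metabelian, because $M\times C$ is an abelian normal subgroup with abelian quotient. Since $B$ acts trivially on $M$, we have $A\times B=M\rtimes H$.

\begin{lemma}\label{nonhopf}
The group $A\times B$ is not Hopfian.
\end{lemma}
\begin{proof}
Define the shift $\sigma:H\to H$ by
$$
u_i\sigma=u_{i-1},\quad y_i\sigma=y_{i-1}\quad(i\in\Z),\qquad v_i\sigma=v_{i-1}\quad(i\le0),\qquad k\sigma=k.
$$
Condition~\eqref{cong} for $\sigma(w)$ at $i$ is the same as that for $w$ at $i-1$. So $\sigma$ is a well-defined endomorphism. It is surjective: a prescribed value of $\sigma(w)$ determines all coordinates of $w$ except $v_0$, these coordinates satisfy~\eqref{cong} for $i<0$, and $v_0$ can be chosen to satisfy~\eqref{cong} for $i=0$. It is not injective, since its kernel contains the elements with $v_0\in F$ and all other coordinates zero.

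We have $\theta_i\sigma=\theta_{i-1}$ and $\theta'_i\sigma=\theta'_{i-1}$. Thus $\theta\mapsto\theta\sigma$ is an injective map $\Theta\to\Theta$, and $K_{\theta\sigma}=K_\theta$. Therefore the formula $\lambda(z)_\theta=z_{\theta\sigma}$ defines a surjective endomorphism $\lambda$ of~$M$. It satisfies $\lambda(wz)=\sigma(w)\lambda(z)$. Hence $(z,w)\mapsto(\lambda(z),\sigma(w))$ is a surjective endomorphism of $M\rtimes H$ with nontrivial kernel.
\end{proof}

\subsection{Surjective endomorphisms of $A$}
Let $\psi$ be a surjective endomorphism of~$A$. Since each $\theta\in\Theta$ is nontrivial on $W$ and $K_\theta$ is a field, we have $[M,W]=M$. As $W$ is nilpotent of class~$2$, it follows that $M=[[A,A],A]$. Hence $\psi(M)=M$, and $\psi$ induces a surjective endomorphism $\tau$ of $W\cong A/M$. Moreover,
\begin{equation}\label{semi}
\psi(wz)=\tau(w)\psi(z),\qquad w\in W,\ z\in M.
\end{equation}
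For $\theta,\omega\in\Theta$, denote by $\psi_{\theta,\omega}:K_\omega\to K_\theta$ the corresponding component of the restriction of $\psi$ to~$M$. In this subsection, the coordinate functions and the elements of $\Theta$ are restricted to~$W$.

\begin{lemma}\label{rigid}
In the above notation,
\begin{enumerate}
\item[\rm(1)] if $\psi_{\theta,\omega}\ne0$, then $\theta\tau=\omega$,
\item[\rm(2)] there is an integer $n\ge0$ such that
$$
k\tau=k,\qquad y_i\tau=y_{i-n}\quad(i\in\Z),\qquad v_i\tau=v_{i-n}\quad(i<0),
$$
\item[\rm(3)] for this $n$ and each $i\in\Z$, the function $\varepsilon_i=u_i\tau-u_{i-n}$ is a homomorphism $W\to B$ vanishing on~$C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $h=\psi_{\theta,\omega}$ is additive and hence $\Q$-linear. Let $w\in W$, and choose $d\ge1$ with $\omega(w)^d\in\Q$. By~\eqref{semi}, for all $z\in K_\omega$ we have
$$
\omega(w)^dh(z)=h(\omega(w^d)z)=\theta(\tau(w))^dh(z).
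$$
Since $h\ne0$ and both $\omega(w)$ and $\theta(\tau(w))$ are positive, these two numbers are equal.

(2) Since $\psi(M)=M$, for every $\theta$ there is $\omega$ with $\psi_{\theta,\omega}\ne0$. Thus $\theta\tau\in\Theta$ by~(1). The images of $\kappa$ and $\kappa'$ intersect trivially, so $\theta\tau$ belongs to the same family as~$\theta$. Let $\theta'_i\tau=\theta'_{s(i)}$. By the injectivity of $\kappa'$,
$$
y_i\tau=y_{s(i)},\qquad y_{i-1}\tau=y_{s(i)-1},\qquad k\tau=k.
$$
Hence $s(i-1)=s(i)-1$ for all $i$, that is, $s(i)=i-n$ for some $n\in\Z$.

Now let $i<0$ and $\theta_i\tau=\theta_j$, where $j<0$. Then $v_i\tau=v_j$ and $y_i\tau=y_j$. The second equality gives $j=i-n$. For $i=-1$, this also shows that $n\ge0$.

(3) By (2) and the multiplication rule, each of the functions $g=u_i\tau$ and $g=u_{i-n}$ satisfies
$$
g(ww')=g(w)+g(w')+k(w)\,y_{i-n}(w').
$$
So their difference $\varepsilon_i$ is a homomorphism. For $y\in\bigoplus_iF$, the element $(y,0,0,0)$ is the commutator of the elements $(0,0,0,1)$ and $(0,0,y,0)$ of $W$, and hence lies in $\ker\varepsilon_i$. Every element of $C$ has a positive power of this form. Since $B$ is torsion-free, $\varepsilon_i(C)=0$.
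\end{proof}

\begin{theorem}\label{hopf}
The group $A$ is Hopfian.
\end{theorem}
\begin{proof}
Let $\psi$, $\tau$, and $n$ be as above. Suppose first that $n\ge1$. By Lemma~\ref{rigid}(2), the group $X=\tau^{-1}(C)$ consists of all elements of $W$ with $y=0$, $k=0$, and $v_i=0$ for $i<-n$. The map
$$
\beta:X\to B^n,\quad w\mapsto(v_{-n}(w),\ldots,v_{-1}(w))
$$
is a surjective homomorphism with kernel~$C$. By Lemma~\ref{rigid}(3), the homomorphisms $v_{l-n}+\varepsilon_l$, $1\le l\le n$, vanish on~$C$. Hence there is $f\in\End(B^n)$ such that
$$
f_l(\beta(w))=v_{l-n}(w)+\varepsilon_l(w),\qquad w\in X,\ l=1,\ldots,n.
$$

Let $w\in X$ and $b=\beta(w)$. Then $v_{l-n-j}(w)$ equals $b_{l+1-j}$ for $1\le j\le l$, and is zero for $j>l$. Using~\eqref{cong} with $i=l-n$, we obtain
\begin{align*}
\pi(u_l(\tau(w)))&=\pi(u_{l-n}(w))+\pi(\varepsilon_l(w))\\
&=\sum_{j=1}^{l}a_j(b_{l+1-j})+\pi\bigl(v_{l-n}(w)+\varepsilon_l(w)\bigr)=\Lambda_f(b)_l.
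\end{align*}
Since $\tau$ is surjective, $\tau(X)=C$. Furthermore, $(u_1,\ldots,u_n)$ maps $C$ onto~$B^n$. Thus $\Lambda_f$ is surjective, contrary to Lemma~\ref{diag}.

So $n=0$. By Lemma~\ref{rigid}(2) and (3), the map $\tau$ is the identity on $C$ and induces the identity on~$W/C$. Hence $\tau$ is injective, and $\theta\tau=\theta$ for all $\theta\in\Theta$. By Lemma~\ref{rigid}(1), $\psi$ maps each $K_\theta$ into itself, and it does so nontrivially because $\psi(M)=M$. By~\eqref{semi}, the $\Q$-linear map $\psi_{\theta,\theta}$ commutes with multiplication by the elements of $\theta(W)$. It is therefore $K_\theta$-linear, and so is injective. Thus $\psi$ is injective on $M$ and induces an injective map on $A/M$. Consequently, $\psi$ is injective.
\end{proof}

\subsection{Proofs of Theorems~\ref{neg} and~\ref{class}}\label{final}

\begin{proof}[Proof of Theorem~\ref{neg}]
The group $A$ constructed above is countable, torsion-free, and metabelian. It is Hopfian by Theorem~\ref{hopf}, whereas $A\times B$ is not Hopfian by Lemma~\ref{nonhopf}.
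\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
It suffices to consider one nonzero locally cyclic group~$B$. Such a group embeds in $\Q/\Z$ or in~$\Q$.

Let $B\le\Q/\Z$. If all its primary components are finite, then $B$ is Hopf-preserving by Corollary~\ref{torsion}. Otherwise $B$ has a quasicyclic direct factor and is not even Hopfian.

Let $B\le\Q$; we may assume that $\Z\le B$. If $B$ is not minimax, then it is not Hopf-preserving by Theorem~\ref{neg}. If $B$ is minimax, then $B/\Z$ has finitely many nonzero primary components. Let $m$ be the product of the primes for which the component is infinite, and $d$ the product of the orders of the finite components. Then $B=d^{-1}\Z[1/m]\cong\Z[1/m]$. Finally, every group $\Z[1/m]$ is Hopf-preserving by Theorem~\ref{main}.
\end{proof}

\begin{remark}\rm
For $B=\Q$, the word ``metabelian'' in Theorem~\ref{neg} cannot be replaced by ``abelian''. Indeed, let $A$ be an abelian Hopfian group, and let $\varphi$ and $N$ be as in Lemma~\ref{crit}. If $N\cap B$ is trivial, then the homomorphism $N\times B\to B$ equal to $\varphi$ on $N$ and to the identity on $B$ extends to a retraction, because $B$ is divisible. Otherwise, the projection of $\varphi(B)$ to $A$ is a divisible torsion group. It is trivial, since $A$ has no quasicyclic direct factor. Then $B\le N$ and $\chi(N)=B$. In both cases, $\varphi$ is injective by Lemma~\ref{crit}.
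\end{remark}

\end{document}
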